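\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}

\DeclareMathOperator{\diverg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\trho}{\tilde{\rho}}

\begin{document}

\begin{abstract}
We prove that a properly embedded self-shrinker in $\R^3$ with bounded curvature concentration has finite topology. No assumption is made on the genus. It follows that its second fundamental form is bounded and that its ends are conical or cylindrical. We also obtain the estimate $|A|\leq C(1+|x|)$ with a constant depending only on the curvature concentration, or only on the genus. The proof combines a differential inequality for the inscribed radius with a balancing principle for small necks.
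\end{abstract}

\title[Self-shrinkers with bounded curvature concentration]{Self-shrinkers with bounded curvature concentration have finite topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}

A surface $\Sigma\subset\R^3$ with unit normal $\nu$, second fundamental form $A=d\nu$ and mean curvature $H=\operatorname{tr}A$ is called a self-shrinker when
\begin{equation}\label{self}
H=\tfrac12\langle x,\nu\rangle .
\end{equation}
The surfaces $\sqrt{-t}\,\Sigma$, $t<0$, then move by mean curvature. In this note, self-shrinkers are always smooth, connected, properly embedded and without boundary.

Ilmanen conjectured that a noncompact self-shrinker has finitely many ends, each asymptotic to a cone or to a round cylinder \cite{IlmanenLec}. Near a distant point $x$ the natural unit of length is $1/|x|$, because at that scale (\ref{self}) approaches the equation of translating solitons. Following Song \cite{Song}, we measure the total curvature at this scale by the \emph{curvature concentration}
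$$\kappa(\Sigma)=\sup_{x\in\R^3}\int_{\Sigma\cap B(x,\frac1{1+|x|})}|A|^2 .$$
Song's definition leaves out the unit ball and uses slightly different radii, which has no effect on finiteness.

Song proved that $|A|\leq C(1+|x|)$ if $\Sigma$ has finite genus and $\kappa(\Sigma)<\infty$. He also obtained a uniform constant, depending on the genus, the curvature concentration, the separation of the ends and the radius of a ball containing the genus. Wang \cite[Theorem B.1]{Wang1} showed that the hypothesis on $\kappa$ follows from the one on the genus, and she proved Ilmanen's conjecture for self-shrinkers of finite topology \cite{Wang2}. Sun and Wang \cite{SunWang} extended this to finite genus, with curvature and topology bounds depending on the genus and the entropy. Bamler and Kleiner \cite{BK} proved the conjecture for self-shrinkers arising from flows of bounded genus. All of these results start from a global bound on the genus.

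Our purpose is to remove that assumption. The condition $\kappa(\Sigma)<\infty$ is local, and a priori it allows the genus of $\Sigma\cap B(0,r)$ to grow polynomially in $r$.

\begin{theo}\label{A}
Let $\Sigma\subset\R^3$ be a self-shrinker with $\kappa(\Sigma)<\infty$. Then $\Sigma$ has finite topology, each of its ends is smoothly asymptotic to a regular cone or to a round cylinder, and $\sup_\Sigma|A|<\infty$.
\end{theo}

In the uniform estimate, a single parameter is enough.

\begin{theo}\label{B}
For every $\kappa$ there is a constant $C=C(\kappa)$ such that every self-shrinker $\Sigma\subset\R^3$ with $\kappa(\Sigma)\leq\kappa$ satisfies
$$|A(x)|\leq C(1+|x|)\quad\text{for all }x\in\Sigma,$$
and has genus, number of ends and entropy at most $C$.

Conversely, if $\Sigma$ has finite genus $g$, then its entropy is at most $8(g+1)$ and $\kappa(\Sigma)$ is bounded in terms of $g$. The constant $C$ can thus also be chosen to depend only on $g$.
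\end{theo}

The second half of Theorem \ref{B} can also be assembled from \cite{SunWang}, \cite{BT} and a classical argument. The new content is Theorem \ref{A} and the first half of Theorem \ref{B}.

\begin{coro}\label{C}
For a self-shrinker $\Sigma\subset\R^3$, the following are equivalent:
\begin{enumerate}
\item $\Sigma$ has finite topology,
\item the genus of $\Sigma\cap B(x,\frac1{1+|x|})$ is bounded independently of $x$,
\item $\kappa(\Sigma)<\infty$,
\item $|A|$ grows at most linearly,
\item $|A|$ is bounded.
\end{enumerate}
\end{coro}

Two natural questions are not settled here. We do not know whether $\kappa(\Sigma)$ is finite for every self-shrinker. By Theorem \ref{A}, this is exactly what remains of Ilmanen's conjecture. Also, the bound for $\sup|A|$ in Theorem \ref{A} depends on $\Sigma$, since our uniform estimate does not exclude very long tubes closed by a cap.

The main step is to show that the flow $\sqrt{-t}\,\Sigma$ has Gaussian density at most $\sqrt{2\pi/e}$ at every point $(a,0)$ with $a\neq0$. We borrow from Bamler and Kleiner \cite{BK} the idea of integrating the logarithm of the distance between sheets against Huisken's kernel. We measure this distance by the inscribed radius, for which Brendle \cite{Brendle} found a sharp differential inequality, refining \cite{Andrews,ALM} (Section \ref{s1}). Each small neck of $\Sigma$ creates an error in this integral, and without a genus bound these errors cannot be summed directly. In Section \ref{s2} we show that a neck cannot be in equilibrium unless the distance between some pair of nearby sheets varies at a definite rate. This is related to the balancing conditions of doubling constructions \cite{Kapouleas}, but it requires no description of the neck. In Section \ref{s3}, this variation supplies a gradient term which outweighs the error. The theorems are deduced in Section \ref{s4} by a blow-up argument taken from \cite{Song,SunWang}.

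\subsection*{Notation}
Integrals are taken over the surface under consideration. We write $\nabla$ for the gradient on it, $D$ for the Euclidean derivative and $v^\top$ for the tangential part of a vector $v$. The operator $\cL=\Delta-\frac12\langle x,\nabla\cdot\rangle$ satisfies \cite{CM1}
\begin{equation}\label{standard}
\cL x=-\tfrac12x,\quad \cL|x|^2=4-|x|^2,\quad \cL\nu=-|A|^2\nu,\quad \cL A=(\tfrac12-|A|^2)A .
\end{equation}
The Gaussian area $F(\Sigma)=\frac1{4\pi}\int e^{-|x|^2/4}$ is finite \cite{DingXin} and equals the entropy \cite[Lemma 7.10]{CM1}. Hence
\begin{equation}\label{area}
\operatorname{Area}(\Sigma\cap B(x,r))\leq CF(\Sigma)r^2\quad\text{for all }x,r .
\end{equation}
A covering argument gives, for all $r$, $L$ and $x$,
\begin{equation}\label{cover}
\int_{B(0,r)}|A|^2\leq C\kappa(\Sigma)(1+r)^6,\qquad \int_{B(x,\frac{L}{1+|x|})}|A|^2\leq C(L)\kappa(\Sigma).
\end{equation}

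\section{A differential inequality for the inscribed radius}\label{s1}

Let $\Sigma$ be a self-shrinker which is not a plane or a sphere, with principal curvatures $\lambda_1\geq\lambda_2$. Define
$$k_\pm(x)=\max\Big\{0,\ \sup_{y\in\Sigma\setminus\{x\}}\pm\frac{2\langle x-y,\nu(x)\rangle}{|x-y|^2}\Big\},\qquad k=\max\{k_+,k_-\}>0 .$$
Thus $1/k_+$ and $1/k_-$ are the radii of the largest open balls that are disjoint from $\Sigma$ and tangent to it at $x$, one on each side. Set $\mu_+=\max\{0,-\lambda_2\}$ and $\mu_-=\max\{0,\lambda_1\}$. Since $k_+\geq\lambda_1$ and $k_-\geq-\lambda_2$,
\begin{equation}\label{mu}
\mu_\pm\leq\min\{|A|,\ k,\ k_\pm+|H|\}.
\end{equation}

The quotient defining $k_\pm$ extends smoothly to the diagonal in polar coordinates. So $k_\pm$ and $k$ are locally suprema of functions uniformly bounded in $C^2$, and are locally semiconvex. Such functions are twice differentiable almost everywhere, and their distributional Laplacian is a measure with nonnegative singular part. The lower bounds for $\cL$ that we prove almost everywhere therefore hold as inequalities between measures.

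The next lemma is Brendle's inequality \cite{Brendle}. We give the proof because $\Sigma$ is neither compact nor mean convex.

\begin{lemme}\label{brendle}
Almost everywhere,
$$\cL k_\pm\geq(\tfrac12-|A|^2)k_\pm+\frac{2|\nabla k_\pm|^2}{k_\pm+\mu_\pm},$$
where the last term is read as $0$ if $k_\pm=0$.
\end{lemme}

\begin{proof}
By symmetry it suffices to treat $h=k_+$. Umbilic points have measure zero by analyticity. Let $x$ be a non-umbilic point where $h$ is twice differentiable, and let $e_1,e_2$ be principal directions. If $h(x)=0$, then $x$ is a minimum of $h$ and the inequality is clear. So assume $h(x)>0$.

Suppose first that $h(x)=\lambda_1(x)$. Since $h\geq\lambda_1$ everywhere, $\nabla h=\nabla\lambda_1$ and $\Delta h\geq\Delta\lambda_1$ at $x$. The geodesic in the direction $e_1$ osculates the inscribed ball without entering it, which forces $\nabla_1\lambda_1=0$. By (\ref{standard}) and the Codazzi equations,
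$$\cL\lambda_1=(\tfrac12-|A|^2)\lambda_1+\frac{2\sum_j(\nabla_jA_{12})^2}{\lambda_1-\lambda_2}\geq(\tfrac12-|A|^2)\lambda_1+\frac{2|\nabla\lambda_1|^2}{\lambda_1-\lambda_2},$$
and the claim follows.

Suppose now that $h(x)>\lambda_1(x)$. The supremum is then attained at a point $y\neq x$, and the nonnegative function
$$Z(x,y)=\tfrac12h(x)|x-y|^2-\langle x-y,\nu(x)\rangle$$
vanishes at this pair. With $d=|x-y|$, the vanishing of $Z$ and $\nabla_xZ$ gives
\begin{equation}\label{first}
\langle x-y,\nu\rangle=\tfrac12hd^2,\qquad (h-\lambda_j)\langle x-y,e_j\rangle=-\tfrac12d^2\nabla_jh .
\end{equation}
The vector $\nu'=\nu-h(x-y)$ is a unit normal at $y$, with mean curvature $H'=\frac12\langle y,\nu'\rangle$. The reflections $e_j'$ of the $e_j$ in the plane bisecting $[x,y]$ form an orthonormal basis of $T_y\Sigma$. Using (\ref{first}), we find
\begin{align*}
\Delta_xZ&=\frac{d^2}2\Big(\Delta h+|A|^2h-Hh^2-\sum_j\frac{2(\nabla_jh)^2}{h-\lambda_j}\Big)+2h-H-\langle x-y,\nabla H\rangle,\\
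\Delta_yZ&=2h-H',\qquad \nabla_{e_j}\nabla_{e_j'}Z=\lambda_j-h .
\end{align*}
Equation (\ref{self}) gives $\nabla H=\frac12Ax^\top$, and then by (\ref{first})
$$H-H'-\langle x-y,\nabla H\rangle=\frac{d^2}2\big(Hh^2-\tfrac12h-\tfrac12\langle x,\nabla h\rangle\big).$$
Adding up,
$$0\leq\sum_j(\nabla_{e_j}+\nabla_{e'_j})^2Z=\frac{d^2}2\Big(\cL h+(|A|^2-\tfrac12)h-\sum_j\frac{2(\nabla_jh)^2}{h-\lambda_j}\Big).$$
Since $h-\lambda_j\leq h+\mu_+$, the lemma is proved.
\end{proof}

At almost every point, $k$ agrees to second order with $k_+$ or $k_-$. By (\ref{mu}), it satisfies the same inequality with $\min\{k,|A|\}$ in place of $\mu_\pm$. In particular
\begin{equation}\label{logk}
\cL\log k\geq\tfrac12-|A|^2 .
\end{equation}

Let $(h,\mu)$ be one of the pairs $(k_\pm,\mu_\pm)$ or $(k,\min\{k,|A|\})$. For $R>0$, set $f=\log(1+h/R)$ and $\chi=h/(R+h)$. Then $|\nabla\chi|\leq|\nabla f|$ and
\begin{equation}\label{logf}
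\cL f\geq\chi(\tfrac12-|A|^2)+\Gamma,\qquad \Gamma=\frac{2R+h-\mu}{h+\mu}|\nabla f|^2 .
\end{equation}
Elementary inequalities show that
\begin{equation}\label{Gamma}
\Gamma\geq\frac{|\nabla f|^2}{1+2|A|/R}\ \text{ if }\mu\leq h+R,\qquad
\Gamma\geq\frac{|\nabla \chi|^2}{\chi+|A|/R}\ \text{ if }|A|\leq R .
\end{equation}
Let $\varphi\geq0$ be compactly supported in a region where $\mu\leq h+R$. Multiplying (\ref{logf}) by $\varphi^2$ and integrating by parts, we get
\begin{equation}\label{cacc}
\int\frac{\varphi^2|\nabla f|^2}{1+2|A|/R}\leq\int\Big(1+\frac{2|A|}R\Big)\big(2|\nabla\varphi|+\tfrac12|x|\varphi\big)^2+2\int|A|^2\varphi^2 .
\end{equation}

\begin{lemme}\label{growth}
If $\kappa(\Sigma)<\infty$, then $\int_{B(0,r)}\log(1+k)$ grows at most polynomially in $r$.
\end{lemme}

\begin{proof}
Let $f=\log(1+k)$. Inequality (\ref{cacc}) applies everywhere with $R=1$. Together with (\ref{area}), (\ref{cover}) and the Cauchy--Schwarz inequality, it shows that $\int_{B(0,r)}|\nabla f|$ grows polynomially. Choose $n\geq2$ such that $\omega=(1+|x|^2)^{-n}$ satisfies $\int\omega|x||\nabla f|<\infty$. If $\psi$ is a radial nonincreasing cutoff function, then
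$$0=\int\diverg(f\psi\omega x^\top)\leq\int\psi\omega\Big(|x||\nabla f|+f\Big(2-\tfrac12\langle x,\nu\rangle^2-\frac{2n|x^\top|^2}{1+|x|^2}\Big)\Big).$$
The coefficient of $f$ is at most $-1$ outside a compact set. Letting $\psi\uparrow1$ gives $\int f\omega<\infty$.
\end{proof}

\section{A balancing principle for small necks}\label{s2}

Let $\Sigma_i$ be self-shrinkers with $F(\Sigma_i)$ and $\kappa(\Sigma_i)$ bounded. Suppose that $R_i\to\infty$ and that $p_i/R_i$ converges to a unit vector $a$. The surfaces $\hS_i=R_i(\Sigma_i-p_i)$ satisfy
\begin{equation}\label{rescaled}
H=\langle D\phi_i,\nu\rangle,\qquad \phi_i(x)=\frac{\langle p_i,x\rangle}{2R_i}+\frac{|x|^2}{4R_i^2}\longrightarrow\tfrac12\langle a,x\rangle .
\end{equation}
They are minimal for the conformal factors $e^{-\phi_i}$, and their area and total curvature are locally bounded by (\ref{area}) and (\ref{cover}).

We use the standard compactness theorem for such surfaces (\cite{ChoiSchoen}, see also \cite{CM2}). After passing to a subsequence, $\hS_i$ converges to a smooth properly embedded surface $T$ satisfying $H=\frac12\langle a,\nu\rangle$, which may be empty or disconnected. The convergence holds locally in the Hausdorff sense, and as varifolds with integer multiplicities. There is a locally finite set $P\subset T$ away from which $\hS_i$ is locally a union of disjoint graphs converging smoothly to $T$. Near each point of $P$ the curvature of $\hS_i$ blows up. If the multiplicities are all one, then $P=\varnothing$.

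\begin{prop}\label{neck}
Let $b\in T$, and suppose that near $b$ the surface $T$ is a plane parallel to $a$. Let $k_\pm$ be the functions of Section \ref{s1} for $\hS_i$. If $\nabla\log(1+k_+)$ and $\nabla\log(1+k_-)$ tend to $0$ in $L^1$ on compact subsets of a punctured neighborhood of $b$, then $b\notin P$.
\end{prop}

\begin{proof}
Take coordinates $(y,z,x_3)$ centered at $b$, such that $a=\partial_z$ and $T=\{x_3=0\}$ near $b$. Add constants to the $\phi_i$ so that $\phi_i\to z/2$. Let $\DD_r$ be the disc of radius $r$ in the $(y,z)$ plane. We fix a small $r$, work in $\DD_{2r}\times(-2r,2r)$, and omit the index $i$ from most of the notation.

Over compact subsets of $\DD_{2r}\setminus\{0\}$, the surface $\hS_i$ consists of graphs $u_1<\dots<u_m$ tending smoothly to $0$. The difference of two solutions of the graph equation for (\ref{rescaled}), both tending to $0$, satisfies a linear equation whose coefficients converge to those of
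$$L_0=\Delta-\tfrac12\partial_z .$$

\emph{Step 1: the gaps are asymptotically constant.} Let $w_j=u_{j+1}-u_j$ and fix $o\in\partial\DD_r$. By the Harnack inequality, a subsequence of $w_j/w_j(o)$ converges smoothly on $\DD_{2r}\setminus\{0\}$ to a positive function $\hat w_j$. The slopes and curvatures of the graphs tend to $0$. Hence the largest ball tangent to the graph of $u_j$ from above has radius $(\frac12+o(1))w_j$, locally uniformly. For the corresponding sign, $\log(1+k_\pm)+\log w_j\to\log2$ on this graph. The hypothesis then gives $\hat w_j\equiv1$.

\emph{Step 2: a foliation.} Let $t_j=u_j(o)$. Define functions $\beta_t$ on $\partial\DD_r$ by
$$\beta_t=u_j+(t-t_j)\,w_j/w_j(o)\quad\text{for }t_j\leq t\leq t_{j+1},$$
by $\beta_t=u_1+t-t_1$ for $t\leq t_1$, and by $\beta_t=u_m+t-t_m$ for $t\geq t_m$. Then $\beta_{t_j}=u_j$, and $\partial_t\beta_t\to1$ smoothly by Step 1.

Let $\delta_i\to0$ slowly. The Dirichlet problem for $L_0$ on $\DD_r$ is uniquely solvable, and $L_01=0$. By the implicit function theorem, for $|t|\leq\delta_i$ there is a solution $v_t$ of the graph equation on $\DD_r$ with boundary values $\beta_t$, and
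\begin{equation}\label{fol}
v_t\to0,\qquad\partial_tv_t\to1\qquad\text{in }C^4(\overline{\DD_r}),\text{ uniformly in }t .
\end{equation}
The dependence on $t$ is Lipschitz, and smooth except at the $t_j$. The graphs $S_t$ of the $v_t$ foliate a region which contains the part of $\hS_i$ over $\DD_r$. Let $N$ be their upward unit normal. On $\hS_i$, set
$$\tau=\nu-\langle\nu,N\rangle N,\qquad E_i=\int_{\hS_i\text{ over }\DD_r}|\tau|^2 .$$

\emph{Step 3: a first variation identity.} Transport the coordinates $(y,z)$ from $S_0$ to the other leaves along the integral curves of $N$. In the coordinates $(y,z,t)$ the Euclidean metric is $\ell^2dt^2+g_t$. By (\ref{fol}), $\ell\to1$ and $g_t\to dy^2+dz^2$ in $C^1$ along the leaves, away from $\partial\DD_r$. Every leaf satisfies (\ref{rescaled}), so the weighted area element $e^{-\phi_i}d\mathrm{vol}_{g_t}=J\,dy\,dz$ does not depend on $t$. Moreover $J\to e^{-z/2}$.

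Fix $\psi\in C_c^\infty(\DD_{3r/4})$ equal to $2y(1+e^{-z/2})$ on $\DD_{r/2}$, and let
$$X=J^{-1}(-\psi_z\,\partial_y+\psi_y\,\partial_z).$$
This Lipschitz vector field is tangent to the leaves, is independent of $t$, and preserves their weighted area. Let $B$ be the symmetric part of $DX$. Then
$$B(N,N)=X(\log\ell),\qquad B(N,\cdot)|_{TS_t}=0,\qquad \operatorname{tr}_{S_t}B=\langle X,D\phi_i\rangle .$$
Since $\diverg_{\hS_i}X=\operatorname{tr}B-B(\nu,\nu)$, we obtain
$$\diverg_{\hS_i}X-\langle X,D\phi_i\rangle=X(\log\ell)\,|\tau|^2-B(\tau,\tau).$$
At almost every point of $\hS_i\cap S_{t_j}$ the two surfaces are tangent, and both sides vanish. The first variation formula now reads
$$\int_{\hS_i}\big(B(\tau,\tau)-X(\log\ell)\,|\tau|^2\big)e^{-\phi_i}=0 .$$
Here $B$ is bounded along the leaves and $X(\log\ell)\to0$. On $\DD_{r/2}$, the field $X$ converges in $C^1$ to $y\,\partial_y+2(1+e^{z/2})\partial_z$, whose derivative $\operatorname{diag}(1,e^{z/2})$ is positive definite. Therefore
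\begin{equation}\label{rellich}
E_i\leq C\int_{\hS_i\text{ over }\DD_r\setminus\DD_{r/4}}|\tau|^2 .
\end{equation}

\emph{Step 4: conclusion.} Suppose that $E_i>0$ along a subsequence. The functions $h_j=u_j-v_{t_j}$ vanish on $\partial\DD_r$. By (\ref{fol}), on the graph of $u_j$ over any fixed annulus $\DD_r\setminus\DD_{r'}$,
$$\big||\tau|-|\nabla h_j|\big|\leq o(1)\big(|\nabla h_j|+|h_j|\big).$$
With the Poincar\'e inequality, this gives $\limsup E_i^{-1}\int_{\DD_r\setminus\DD_{r'}}|\nabla h_j|^2\leq1$ for each $r'>0$. By interior and boundary estimates, a subsequence of $h_j/\sqrt{E_i}$ converges in $C^1_{loc}(\overline{\DD_r}\setminus\{0\})$. The limit solves $L_0h=0$, vanishes on $\partial\DD_r$ and has finite Dirichlet energy. The singularity at $0$ is thus removable, and the limit is zero. So the right side of (\ref{rellich}) is $o(E_i)$, which is impossible.

Hence $E_i=0$ for large $i$, and $\hS_i$ is a union of leaves near $b$. Its curvature stays bounded there, so $b\notin P$.
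\end{proof}

\section{The density at infinity}\label{s3}

Let $\Sigma$ be a self-shrinker and let $a$ be a unit vector. We write
$$z=\langle x,a\rangle,\qquad\xi=x-za,\qquad\nu_a=\langle\nu,a\rangle,\qquad\rho=\rho_R=\frac1{4\pi}e^{-|x-Ra|^2/4}.$$
Let $\cL^*=e^{-|x|^2/4}\circ\cL\circ e^{|x|^2/4}$ be the adjoint of $\cL$ for the area measure. From $\cL z=-z/2$ and $|\nabla z|^2=1-\nu_a^2$ we get
\begin{equation}\label{kernel}
\tfrac R2\partial_R\rho+\cL^*\rho=-\tfrac14R^2\nu_a^2\rho .
\end{equation}
Integrating gives Huisken's formula \cite{Huisken}, in the form $\frac R2\frac d{dR}\int\rho=-\frac14\cD$ with $\cD(R)=R^2\int\nu_a^2\rho$. So
\begin{equation}\label{Dsum}
\int_1^\infty\cD(R)\frac{dR}R<\infty,
\end{equation}
and $\int\rho_R$ decreases to a limit $\Theta(a)$. This is the Gaussian density of the flow $\sqrt{-t}\,\Sigma$ at $(a,0)$.

\begin{prop}\label{density}
If $\kappa(\Sigma)<\infty$, then $\Theta(a)\leq\sqrt{2\pi/e}$ for every unit vector $a$.
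\end{prop}

The proof occupies the rest of this section. We may assume that $\Sigma$ is not a plane or a sphere. The number $R$ is always large, and constants may depend on $\Sigma$ but not on $R$.

\subsection{Cells}
Fix $\zeta\in C_c^\infty(B(0,1))$, $\zeta\geq0$, whose integer translates sum to $1$. We call the points $p\in R^{-1}\mathbb Z^3\cap B(Ra,\sqrt R)$ \emph{cells}, and set
$$\zeta_p(x)=\zeta(R(x-p)),\qquad\trho=\rho\sum_p\zeta_p,\qquad d_p=R^2\int_{B(p,4/R)}\nu_a^2 .$$
On $B(p,5/R)$ we have $|x|\leq2R$, $|H|\leq R$, $|\xi|\leq2\sqrt R$ and $|D\log\rho|\leq\sqrt R$. In particular $\rho$ is comparable to $\rho(p)$ there, and $\sum_p\rho(p)d_p\leq C\cD$.

By Lemma \ref{growth}, replacing $\rho$ by $\trho$ only produces errors of size $O(e^{-R/8})$ in what follows. For instance, let $f=f_R$ be locally semiconvex, with $0\leq f\leq C(1+|x|^2+\log(1+k))$ and $|R\partial_Rf|\leq C$. Then (\ref{kernel}) gives
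\begin{equation}\label{mono}
\frac R2\frac d{dR}\int f\rho\leq-\int\trho\,\big(\cL f-\tfrac R2\partial_Rf\big)+Ce^{-R/8}.
\end{equation}

We need a second integral formula. For a locally Lipschitz function $\chi:\Sigma\to[0,1]$, define
$$\cP(\chi)=\chi\big(1-H^2-\tfrac14|\xi|^2-\tfrac14|\xi^\top|^2\big)+\langle\xi,\nabla\chi\rangle .$$
Using $\diverg_\Sigma\xi=1+\nu_a^2$ and $2H=\langle\xi,\nu\rangle+z\nu_a$, one checks that
$$\diverg(\chi\rho\,\xi^\top)=\rho\Big(\cP(\chi)+\chi\big(\tfrac12(z-R)\langle\xi,\nu\rangle\nu_a+(1+\tfrac14z^2)\nu_a^2\big)\Big).$$
We have $|(z-R)\langle\xi,\nu\rangle\nu_a|\leq R^2\nu_a^2+R^{-2}|x-Ra|^4$, and $\int|x-Ra|^4\rho\leq C$ by (\ref{area}). Multiplying by $\sum_p\zeta_p$ and integrating, we obtain, with $C$ independent of $\chi$,
\begin{equation}\label{Pchi}
\int\trho\,\cP(\chi)\geq-C(\cD+R^{-1}).
\end{equation}

\begin{definition}
A cell $p$ is \emph{regular} if $|A|\leq R$ and $|\nu_a|\leq\frac12$ on $\Sigma\cap B(p,2/R)$, and \emph{irregular} otherwise. We set $\cN(R)=\sum_{p\text{ irregular}}\rho(p)$.
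\end{definition}

Let $\cE=|\nabla\nu_a|^2+R^2\nu_a^2$, and let $p$ be regular. Since $\cL\nu_a=-|A|^2\nu_a$, the Caccioppoli inequality gives
\begin{equation}\label{E}
\int_{B(p,1/R)}\cE\leq Cd_p .
\end{equation}
On this ball, $e_1=a^\top/|a^\top|$ satisfies $|Ae_1|\leq2|\nabla\nu_a|$, because $\nabla\nu_a=Aa^\top$. We also have $|A|^2-H^2\leq2|Ae_1|^2+2|H||Ae_1|$ and $H^2\leq\frac12|\xi|^2+2R^2\nu_a^2$. It follows that
\begin{equation}\label{Areg}
|A|^2-H^2\leq\tfrac1{16}|\xi|^2+C\cE,\qquad|A|^2\leq|\xi|^2+C\cE .
\end{equation}

\subsection{There are few irregular cells}

\begin{lemme}\label{few}
The integral $\int^\infty\cN(R)\,\frac{dR}R$ converges.
\end{lemme}

\begin{proof}
Let $f_\pm=\log(1+k_\pm/R)$ and $\chi_\pm=k_\pm/(R+k_\pm)$, so that $\frac R2\partial_Rf_\pm=-\frac12\chi_\pm$. Consider the measure and the function
$$\fm=\sum_\pm\big(\cL f_\pm+\tfrac12\chi_\pm-\cP(\chi_\pm)\big),\qquad G=\min\Big\{R^2,\ \sum_\pm\frac{|\nabla f_\pm|^2}{1+2|A|/R}\Big\}.$$
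By (\ref{mono}) and (\ref{Pchi}),
$$\frac R2\frac d{dR}\int(f_++f_-)\rho\leq-\int\trho\,\fm+C(\cD+R^{-1}).$$
Since $f_\pm\geq0$, the lemma will follow from (\ref{Dsum}) once we prove that, for some $c>0$,
\begin{equation}\label{goal}
\int\trho\,\fm\geq c\,\cN-C(\cD+R^{-1}).
\end{equation}

By (\ref{logf}), with the evident notation $\Gamma_\pm$,
\begin{equation}\label{mlow}
\fm\geq\sum_\pm\Big(\Gamma_\pm+\chi_\pm\big(H^2-|A|^2+\tfrac14|\xi|^2+\tfrac14|\xi^\top|^2\big)-\langle\xi,\nabla\chi_\pm\rangle\Big).
\end{equation}
On $B(p,5/R)$ we have $\mu_\pm\leq k_\pm+R$ by (\ref{mu}), so $\Gamma_++\Gamma_-\geq G$ and (\ref{cacc}) applies. With (\ref{area}), (\ref{cover}) and the Cauchy--Schwarz inequality, this gives for every cell
\begin{equation}\label{cell}
\int_{B(p,4/R)}\Big(|A|^2+\frac{|\nabla f_\pm|^2}{1+2|A|/R}+R|\nabla f_\pm|\Big)\leq C .
\end{equation}

\emph{Regular cells.} By the second part of (\ref{Gamma}),
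$$|\langle\xi,\nabla\chi_\pm\rangle|\leq\tfrac23\Gamma_\pm+\tfrac38(\chi_\pm+|A|/R)|\xi^\top|^2 .$$
Insert this and (\ref{Areg}) in (\ref{mlow}). The quadratic terms in $\xi$ multiplying $\chi_\pm$ add up to $\frac3{16}|\xi|^2-\frac18|\xi^\top|^2\geq0$. Since $|A||\xi|^2\leq|A|^2+|\xi|^4$, we get $\fm\geq\frac13G-C\cE-CR^{-1}(1+|\xi|^4)$. By (\ref{E}),
\begin{equation}\label{reg}
\sum_{p\text{ regular}}\int\zeta_p\rho\,(\fm-\tfrac13G)\geq-C(\cD+R^{-1}).
\end{equation}

\emph{Irregular cells.} In any cell, (\ref{mlow}) implies
\begin{equation}\label{crude}
\fm-G\geq-2|A|^2-|\xi|\,(|\nabla f_+|+|\nabla f_-|).
\end{equation}
So (\ref{cell}) gives
\begin{equation}\label{irr}
\int\zeta_p\rho\,(\fm-G)\geq-C\rho(p).
\end{equation}
This is enough when $d_p$ is not small. For the remaining cells we use the following statement.

\smallskip
\noindent\textbf{Claim.} \emph{There is $c_0>0$ with the following property. For every $\epsilon>0$ there is $\delta>0$ such that, if $R\geq1/\delta$ and $p$ is irregular with $d_p<\delta$, then}
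$$\int_{B(p,4/R)}G\geq c_0,\qquad\int\zeta_p\rho\,(\fm-G)\geq-\epsilon\rho(p).$$

Consider irregular cells $p_i$ with $R_i\to\infty$ and $d_{p_i}\to0$, and pass to a limit $T$ of $\hS_i=R_i(\Sigma-p_i)$ as in Section \ref{s2}. It suffices to show that the first integral does not tend to $0$, and that the second one divided by $\rho(p_i)$ has nonnegative lower limit.

On $T\cap B(0,4)$ we have $\nu_a=0$. Hence $H=0$ and $Aa=\nabla\nu_a=0$, so $T$ is flat and parallel to $a$ there. Since the cells are irregular, $P$ contains a point $b$ of $\overline{B(0,2)}$.

Suppose that the first integral tends to $0$. On $\hS_i$, the gradients $\nabla f_\pm$ then tend to $0$ in measure on compact subsets of $B(0,4)\setminus P$. They are bounded in $L^2$ there by (\ref{cell}), so they tend to $0$ in $L^1$. This contradicts Proposition \ref{neck} at $b$.

We estimate the second integral on $\hS_i$ as well. There $G\leq1$ and $\rho/\rho(p_i)\to1$ in $C^1$. By (\ref{cell}), the terms $|\xi||\nabla f_\pm|$ contribute $O(R_i^{-1/2})$. Given $\beta\in(0,1)$, take a logarithmic cutoff function $0\leq\eta\leq1$ equal to $1$ near $P\cap\overline{B(0,1)}$. By (\ref{area}) we may choose it with $D\eta$ compactly supported in $B(0,4)\setminus P$ and with $\int_{\hS_i}(\eta+|\nabla\eta|^2)\leq\beta$. Split $\zeta$ as $\zeta(1-\eta)+\zeta\eta$.

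On the support of $\zeta(1-\eta)$, the curvature of $\hS_i$ tends to $0$ uniformly. By (\ref{crude}), this part contributes at least $-o(1)$.

For the other part we use the definition of $\fm$, which in the original scale gives $\fm\geq\sum_\pm(\cL f_\pm-1-|\xi||\nabla f_\pm|)$. The constants contribute $O(R_i^{-2})$, and $G$ contributes $O(\beta)$. Integrating by parts and using (\ref{cell}), the contribution of $\cL f_\pm$ is at most, in absolute value,
$$C\int_{\hS_i}(\eta+|\nabla\eta|)|\nabla f_\pm|\leq C\Big(\int_{\hS_i}(1+2|A|)(\eta+|\nabla\eta|)^2\Big)^{1/2}\leq C\beta^{1/4}+o(1).$$
In the last step, we used that $\int|A|^2$ is bounded and that $A\to0$ on the support of $\nabla\eta$. As $\beta$ is arbitrary, the Claim is proved.

\smallskip
Let $\cN'$ be the sum of $\rho(p)$ over the irregular cells with $d_p<\delta$. Then $\cN-\cN'\leq C\cD/\delta$. The balls $B(p,4/R)$ have bounded overlap and $G\leq R^2$, so the first inequality of the Claim gives
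$$\int\trho\,G\geq c_1\cN'-Ce^{-R/8},$$
with $c_1>0$ independent of $\epsilon$. Choose $\epsilon=c_1/6$. Add (\ref{reg}), the inequality (\ref{irr}) for the irregular cells with $d_p\geq\delta$, and the second inequality of the Claim for the other irregular cells. We obtain
$$\int\trho\,\fm\geq\tfrac13\int\trho\,G-\epsilon\cN'-C(\cD+R^{-1})\geq\frac{c_1}6\cN'-C(\cD+R^{-1}),$$
which proves (\ref{goal}).
\end{proof}

\subsection{The sheets stay apart}

\begin{lemme}\label{apart}
The integral $\int\log(1+k)\,\rho_R$ is bounded as $R\to\infty$.
\end{lemme}

\begin{proof}
Let $u=\log k+\frac14|\xi|^2$, $f=\log(1+e^u)$ and $\chi=e^u/(1+e^u)$. Since $f\geq\log(1+k)$, it is enough to bound $\int f\rho$. By (\ref{standard}), $\cL|\xi|^2=2-|\xi|^2+2\nu_a^2$. Then (\ref{logk}) gives $\cL u\geq1-\frac14|\xi|^2-|A|^2$, and so
$$\cL f\geq\chi\big(1-\tfrac14|\xi|^2-|A|^2\big)+\frac{|\nabla\chi|^2}{\chi}+\frac{|\nabla\chi|^2}{1-\chi}\geq\cP(\chi)+2\chi K+|\nabla\chi|^2 .$$
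Here $K=\frac12(H^2-|A|^2)$ is the Gauss curvature, and we used $\langle\xi,\nabla\chi\rangle\leq|\nabla\chi|^2/\chi+\frac14\chi|\xi^\top|^2$.

Let $Y=\nu_a(Ha^\top-Aa^\top)$, so that $|Y|\leq|\nu_a||A|$. The Codazzi equations and the identity $HA-A^2=K\,\mathrm{Id}$ give $\diverg Y=(1-3\nu_a^2)K$. We substitute $K=\diverg Y+3\nu_a^2K$ and integrate by parts. Since $|\nabla\rho|\leq\sqrt R\,\rho$ on the cells and $\sqrt R\,|\nu_a||A|\leq R^2\nu_a^2+|A|^2/R$, we get
$$\int\trho\,(2\chi K+|\nabla\chi|^2)\geq-C\int\trho\,\Big(\nu_a^2|A|^2+R^2\nu_a^2+\frac{|A|^2}R\Big)-Ce^{-R/8}.$$
Use $|A|\leq R$, (\ref{E}) and (\ref{Areg}) in the regular cells, and (\ref{cell}) in the irregular ones. This yields
$$\int\trho\,\nu_a^2|A|^2\leq C(\cD+\cN),\qquad\int\trho\,|A|^2\leq C(1+\cD+\cN).$$
With (\ref{mono}) and (\ref{Pchi}), we conclude that $\frac R2\frac d{dR}\int f\rho\leq C(\cD+\cN+R^{-1})$. The right side is integrable against $dR/R$, by (\ref{Dsum}) and Lemma \ref{few}.
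\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
By (\ref{Dsum}) and Lemma \ref{few}, there are $R_i\to\infty$ with $\cD(R_i)+\cN(R_i)\to0$. Fix $L$. For large $i$ all cells in $B(R_ia,L+1)$ are regular, because $\rho$ is bounded below there. By (\ref{E}), $\int_{B(R_ia,L)}\cE\to0$. Since $|\nabla\nu_a|\leq R_i$ and $R_i^2\int\nu_a^2\to0$ locally, we also have $\nu_a\to0$ uniformly on these balls.

The slices $\gamma_{i,s}=\{\xi\in a^\perp\,;\ \xi+(R_i+s)a\in\Sigma\}$ are therefore smooth embedded curves on any given compact set, for bounded $s$ and large $i$. For $\varphi\in C_c^1(a^\perp)$, the divergence theorem applied to $\varphi(\xi)a^\top$ between two slices gives
$$\Big|\int_{\gamma_{i,s}}\varphi|a^\top|-\int_{\gamma_{i,s'}}\varphi|a^\top|\Big|\leq C\int_{B(R_ia,L)}\big(|\nu_a|+R_i\nu_a^2\big)\to0$$
for a suitable $L$. After passing to a subsequence, the length measures of all these slices thus converge to the same measure $\sigma$, uniformly for bounded $s$, and $\Sigma-R_ia$ converges to $\sigma\times ds$. By (\ref{area}),
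$$\Theta(a)=\frac1{\sqrt{4\pi}}\int e^{-|\xi|^2/4}\,d\sigma .$$

By the coarea formula and Lemma \ref{apart}, we can choose $s_i\in[0,1]$ such that $\gamma_i=\gamma_{i,s_i}$ satisfies
\begin{equation}\label{slice}
\int_{\gamma_i\cap B(0,L)}\cE\to0\ \text{ for every }L,\qquad\int_{\gamma_i\cap B(0,3)}\log(1+k)\leq C .
\end{equation}
Let $n$ be the unit normal of $\gamma_i$ in $a^\perp$ and let $H_\gamma$ be its curvature. With $e_1$ as in (\ref{Areg}), equation (\ref{self}) becomes
$$|a^\top|\big(H_\gamma-\tfrac12\langle\xi,n\rangle\big)=\tfrac12z\nu_a-A(e_1,e_1).$$
So $H_\gamma-\frac12\langle\xi,n\rangle\to0$ in $L^2_{loc}$. A subsequence of the $\gamma_i$ then converges locally in $C^1$ to a finite union of arcs solving $H_\gamma=\frac12\langle\xi,n\rangle$.

These arcs cannot cross transversally, since the $\gamma_i$ are embedded. Tangent arcs coincide, by uniqueness for the ODE. So $\sigma$ is carried by disjoint complete embedded self-shrinking curves. By \cite{AbreschLanger}, such a curve is a line through the origin or the circle of radius $\sqrt2$, and any two of them meet. Hence $\sigma$ is zero, or is a single line or circle with some multiplicity $m$.

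If $m\geq2$, then two disjoint arcs of $\gamma_i$ converge in $C^1$ to the same arc in $B(0,3)$. By its definition, $k$ tends to infinity uniformly along them, contradicting (\ref{slice}). So $\Theta(a)$ equals $0$, $1$ or $\sqrt{2\pi/e}$.
\end{proof}

\section{A linear bound for the second fundamental form and some consequences}\label{s4}

We rely on four known results. Let $d\mathsf m=\frac1{4\pi}e^{-|x|^2/4}$ denote the Gaussian measure on $\Sigma$.

\begin{enumerate}
\item[(a)] (\cite{BT}, and \cite{DingXin} in the compact case.) On every self-shrinker, $\int f^2d\mathsf m\leq4\int|\nabla f|^2d\mathsf m$ for all $f\in H^1(\mathsf m)$ with $\int f\,d\mathsf m=0$.
\item[(b)] (\cite[Theorem 1.2]{CHH}, applied to translating flows.) A smooth properly embedded translating soliton in $\R^3$ with entropy at most $\sqrt{2\pi/e}$ is a plane or a bowl soliton. The bowl is strictly convex.
\item[(c)] (\cite[Theorem 1.1]{Wang2}.) Let $M$ be an end of a self-shrinker of finite topology. As $s\to\infty$, either $s^{-1}M$ converges to a regular cone in $C^\infty_{loc}(\R^3\setminus\{0\})$, or $M-sv$ converges in $C^\infty_{loc}(\R^3)$ to the cylinder of radius $\sqrt2$ with axis $\R v$, for some $v\neq0$.
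\item[(d)] (\cite[Theorem 3]{IlmanenSing}.) For a properly embedded surface and any ball $B(x,2r)$,
$$\int_{B(x,r)}|A|^2\leq C\Big(\int_{B(x,2r)}H^2+g+\Lambda\Big),$$
where $g$ is the genus of the surface in $B(x,2r)$ and $\Lambda$ bounds its area ratios.
\end{enumerate}

\begin{lemme}\label{entropy}
Every self-shrinker satisfies $F(\Sigma)\leq1+C\kappa(\Sigma)$, with $C$ universal.
\end{lemme}

\begin{proof}
Assume $\kappa(\Sigma)<\infty$. The surface bounds a domain $\Omega$. For a unit vector $v$, the divergence theorem gives
$$\Big|\int\langle\nu,v\rangle\,d\mathsf m\Big|=\frac1{4\pi}\Big|\int_\Omega D_ve^{-|x|^2/4}\Big|\leq1 .$$
Applying (a) to the components of $\nu$ minus their means, we get $F-F^{-1}\leq4\int|A|^2d\mathsf m$. The right side is at most $C\kappa(\Sigma)$ by (\ref{cover}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $\Sigma_i$ be any sequence of self-shrinkers with $\kappa(\Sigma_i)\leq\kappa$. By Lemma \ref{entropy} and (\ref{cover}), their area and total curvature are locally bounded. A subsequence converges to a self-shrinker $\Sigma_\infty$, smoothly away from a locally finite set.

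The multiplicity is one, by the argument of Colding and Minicozzi \cite{CM2}, which we recall. Otherwise the normalized difference of two sheets would converge to a positive solution of $\cL u+(|A|^2+\frac12)u=0$ off that set. Since points have zero capacity, we would have
$$\int(|A|^2+\tfrac12)\varphi^2\,d\mathsf m\leq\int|\nabla\varphi|^2\,d\mathsf m$$
for all compactly supported $\varphi$, and this fails as $\varphi\to1$. So the convergence is smooth, $\kappa(\Sigma_\infty)\leq\kappa$, and Proposition \ref{density} applies to $\Sigma_\infty$.

We now argue as in \cite[Section 2]{SunWang}. Let $p_i\in\Sigma_i$ with $R_i=|p_i|\to\infty$ and $p_i/R_i\to a$. Let $T\ni0$ be a limit of $\hS_i=R_i(\Sigma_i-p_i)$. Fix $y\in\R^3$ and $s>0$. The Gaussian area of $\hS_i$ with center $y$ and time parameter $s$ is Huisken's integral for the flow $\sqrt{-t}\,\Sigma_i$ at time $-R_i^{-2}$, based at
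$$\big(p_i/R_i+y/R_i^2,\ -R_i^{-2}+sR_i^{-4}\big)\longrightarrow(a,0).$$
By monotonicity, it is at most the same integral at any fixed earlier time $-R^{-2}$, and the latter converges to $\int_{\Sigma_\infty}\rho_R$. Let $R\to\infty$. The entropy of $T$, counted with multiplicity, is then at most $\sqrt{2\pi/e}<2$. So the convergence to $T$ is smooth with multiplicity one, and $T$ is a plane or a bowl by (b).

In particular $|A(p_i)|/|p_i|$ is bounded. Together with the smooth convergence on compact sets, this proves by contradiction that $|A|\leq C(\kappa)(1+|x|)$.

Suppose in addition that $p_i$ is a critical point of $|x|^2$ on $\Sigma_i$. Then $|H|=\frac12$ at $0\in T$, so $T$ is a bowl and $HA$ is positive definite at $0$. The Hessian of $\frac12|x|^2$ on $\Sigma_i$ is $\mathrm{Id}-2HA$, which is therefore negative definite at $p_i$ for large $i$. Hence there is $r_0=r_0(\kappa)$ such that, whenever $\kappa(\Sigma)\leq\kappa$, every critical point of $|x|^2$ on $\Sigma\setminus B(0,r_0)$ is a nondegenerate local maximum.

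By Morse theory, for every regular value $r\geq r_0$ of $|x|$, the set $\Sigma\setminus B(0,r)$ is a finite union of discs and half-open annuli, each bounded by one circle of $\Sigma\cap\partial B(0,r)$. So $\Sigma$ has finite topology. By (c), its ends are conical or cylindrical, and $|A|$ is bounded on each of them. This proves Theorem \ref{A}.

For the sequence above, choose $r\geq r_0$ with $\partial B(0,r)$ transverse to $\Sigma_\infty$. For large $i$, the surfaces $\Sigma_i\cap\overline{B(0,r)}$ are all diffeomorphic. So the genus and the number of ends of $\Sigma_i$ are bounded along the subsequence. With Lemma \ref{entropy}, this proves the first half of Theorem \ref{B}.

Finally, let $\Sigma$ have finite genus $g$. Since $|H|\leq|x|/2$, the estimates (d) and (\ref{area}) give
\begin{equation}\label{kg}
\kappa(\Sigma)\leq C\big(g+F(\Sigma)\big).
\end{equation}
By Theorem \ref{A}, $\Sigma$ has finite topology, so it embeds conformally in a closed Riemann surface of genus $g$. We follow Yang and Yau \cite{YangYau}, as Ding and Xin did for compact self-shrinkers \cite{DingXin}. This closed surface has a nonconstant holomorphic map $\Phi$ to $\mathbb S^2$ of degree at most $g+1$. After composing with a M\"obius transformation, we may assume that $\int_\Sigma\Phi\,d\mathsf m=0$. By (a),
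$$F(\Sigma)\leq4\int|\nabla\Phi|^2d\mathsf m\leq\frac1\pi\int|\nabla\Phi|^2\leq8(g+1).$$
By (\ref{kg}), $\kappa(\Sigma)$ is bounded in terms of $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Clearly (1) implies (2), and (5) implies (4). By (d), (\ref{area}) and a covering argument, (2) implies (3). By (\ref{area}), (4) implies (3). Finally, (3) implies (1) and (5) by Theorem \ref{A}.
\end{proof}

\end{document}
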